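# Trace Reconstruction at Small Distance: Beyond the Linear Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two $n$-bit strings at edit distance at most $k$ can be told apart from $n^{O(k)}$ traces of a deletion channel. This bound, due to Sima and Bruck, is the best known for fixed $k$, even for strings at Hamming distance $k$.

We show that the exponent can be made smaller than every power of $k$. For every fixed $k$ and every constant deletion probability, $O\big(n^{2^{O(\sqrt{\log k})}}\big)$ traces suffice at edit distance $k$.

We also determine the power of multi-bit statistics at small Hamming distance. For fixed $D$, the best exponent obtainable from the joint distributions of $D$ bits of the trace is $k^{\Theta(1/\log 2D)}$. The case $D=1$ corresponds to mean-based algorithms, whose exponent is governed by the Prouhet-Tarry-Escott (PTE) problem.

The upper bounds combine differential operators that annihilate unwanted differences between the strings with a cubic identity and a recursion on clusters of differences. The lower bound nests PTE solutions.

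## 1 Introduction

A *trace* of $\mathbf x\in\{0,1\}^n$ is obtained by deleting each bit independently with a constant probability $p\in(0,1)$. Trace reconstruction [BKKM04] asks how many independent traces determine $\mathbf x$. Up to a factor $O(n)$, this is the number needed to distinguish the hardest pair of strings. Burudgunte, Valiant and Wang [BVW26] recently proved a quasipolynomial upper bound. Subsequent preprints give an upper bound of $\exp((\log n)^{3+o(1)})$ [OAI26a] and a lower bound of $n^{\Omega(\log\log n)}$ [OAI26b].

Since polynomially many traces do not suffice for all pairs, it is natural to ask what controls the difficulty of a given pair. Grigorescu, Sudan and Zhu [GSZ20] proposed to study the distance between the two strings. At Hamming distance $k$, it is known that $n^{O(k)}$ traces suffice [KMMP19], even for *mean-based* algorithms, which use only the expectations of single bits [GSZ20]. At edit distance $4$, mean-based algorithms already need $\exp(\Omega(\log^2 n))$ traces [GSZ20]. Nevertheless, Sima and Bruck [SB21] showed that unrestricted algorithms need only $n^{O(k)}$ traces at edit distance $k$.

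All these upper bounds find a power sum of degree $O(k)$ on which two sets of positions disagree. Small solutions of the PTE problem show that power sums alone cannot give an exponent below order $\sqrt k$. This leaves two questions. Must the exponent grow polynomially with the distance? And how much do statistics of several bits help? The second question was posed in [GSZ20].

We answer the first question in the negative. We answer the second at fixed Hamming distance, up to the constant in the power of $k$.

### 1.1 Our results

Our main result concerns edit distance.

**Theorem 1.** *For every $p\in(0,1)$ there is $c>0$ with the following property. For every fixed $k\ge2$, any two distinct strings $\mathbf x,\mathbf y\in\{0,1\}^n$ within edit distance $k$ can be distinguished with high probability using*
$$O\Big(n^{2^{c\sqrt{\log k}}}\Big)$$
*traces. The implied constant depends only on $k$ and $p$.*

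The same bound holds for reconstruction from a reference string, which is the setting of [SB21].

**Corollary 1.** *For fixed $k\geq 2$, an unknown $n$-bit string within edit distance $k$ of a known string can be recovered with high probability from $O\big(n^{2^{O(\sqrt{\log k})}}\big)$ traces.*

We next restrict the number of bits that a test may inspect. A *$D$-bit statistic* of $\mathbf x$ is a probability
$$\Pr[\tilde x_{i_1}=b_1,\dots,\tilde x_{i_\ell}=b_\ell],\qquad \ell\le D,$$
where $\tilde{\mathbf x}$ is a trace and the positions $i_1<\dots<i_\ell$ are arbitrary. The event includes the requirement that these positions exist.

Let $\delta_D(\mathbf x,\mathbf y)$ be the largest difference between a $D$-bit statistic of $\mathbf x$ and the same statistic of $\mathbf y$. Then $O(\delta_D^{-2})$ traces distinguish the strings, while estimates of these statistics with additive error $\delta_D$ need not. Define
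$$e_D(k)=\limsup_{n\to\infty}\ \max_{1\le d_{\mathsf H}(\mathbf x,\mathbf y)\le k}\ \frac{\log(1/\delta_D(\mathbf x,\mathbf y))}{\log n}.$$
This exponent is nonincreasing in $D$. For mean-based algorithms, the known upper bound is $e_1(k)=O(k)$.

**Theorem 2.** *There is $C=C(p)$ such that $e_{3^m}(k)\le C\cdot30^m\,k^{1/(m+1)}$ for all $m\ge0$ and $k\ge1$.*

Thus three bits give exponent $O(\sqrt k)$, and nine bits give $O(k^{1/3})$. The dependence on the number of bits has the right form.

**Theorem 3.** *If $D<2^J$, then*
$$e_D(k)\ \ge\ \frac{\lfloor k^{1/(2J)}/2\rfloor}{4\cdot3^J}-3D .$$

Substituting into the two bounds gives the following.

**Corollary 2.** *For every fixed $D$ and all sufficiently large $k$, we have $e_D(k)=k^{\Theta(1/\log 2D)}$, with absolute constants in the $\Theta$. For $D=\lceil 2^{\sqrt{\log k}/4}\rceil$, we have $e_D(k)=2^{\Theta(\sqrt{\log k})}$.*

These results concern fixed $k$. The proof of Theorem 1 passes to subsequences and gives no explicit value for the implied constant. Theorem 3 is a lower bound for statistics of boundedly many bits, and we do not prove a matching lower bound for arbitrary algorithms.

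### 1.2 Our techniques

**Features and their moments.** A feature is a local polynomial $f(X,t)$ in the entries of a $0/1$ sequence $X$ near position $t$, with smoothly varying coefficients. We look for a feature such that $f(X,\cdot)-f(Y,\cdot)$ has a large moment. A moment of degree $j$ costs about $n^{j}$ traces, so we must keep $j$ small even when there are many differences.

**Reducing the degree.** Suppose the differences form $r$ well-separated pieces, and one piece has a large moment of some degree $N$, possibly much larger than $r$. In a suitable frequency band, the Fourier transform of each piece has no zeros. A first-order differential operator then annihilates it, however complicated it is.

After $r-1$ such operators and a normalization, the transforms of the two sequences differ by the constant $1$. A quadratic or cubic statistic detects this constant in the presence of any background. The result is a moment of degree at most $3r$, independent of $N$, and the exponent of the signal grows by a constant factor.

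**Recursing on the lightest cluster.** Consider the smallest scale at which $r$ intervals cover all the differences. Just below this scale there are more than $r$ clusters, so one of them contains less than a $1/r$ fraction of the differences. We recurse on that cluster, interpolate away its neighbours, and reduce the degree. After about $m=\log k/\log r$ rounds, the exponent is $2^{O(m)}r$. Taking $\log r\approx\sqrt{\log k}$ gives Theorem 1.

**Nested PTE solutions.** For the lower bound, we place two blocks according to a PTE solution, inside a long periodic repetition of one of them. Each round doubles the number of bits needed to notice the difference.

### 1.3 Related work

The generating-function method goes back to [DOS19, NP17], and its multi-bit form to Chase [Cha21]. Our passage from edit distance to sign changes follows Sima and Bruck [SB21] and uses Robson's lemma on periods [Rob89]. The use of analytic continuation to recover contiguous patterns also follows [Cha21, SB21].

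Repeatedly forming quadratic and cubic products of an earlier statistic is the central idea of [BVW26], who connect it to multireference alignment [PWBRS19]. Their induction squares a window around the first difference and takes about $\log\log n$ rounds, so its exponent grows with $n$. Our annihilating operators cross an arbitrary range of scales in one round. Together with the choice of the lightest cluster, this makes the number of rounds depend only on $k$.

The construction in Theorem 3 is modelled on the nested substitutions of Dudík and Schulman [DS03] for $k$-decks, and on the padded PTE strings of [GSZ20]. Lower bounds for statistics of consecutive bits appear in [CDLS24].

### 1.4 Organization of the paper

Section 2 introduces features. Section 3 proves the degree reduction. Section 4 proves Theorems 1 and 2, and Section 5 proves Theorem 3. Appendix A converts features into statistics of the trace.

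## 2 Preliminaries

We write $q=1-p$, and $B(z;\rho)$ for the closed disk with center $z$ and radius $\rho$. Strings are indexed from $1$, and logarithms are binary. Edit distance counts insertions and deletions. "With high probability" means with probability at least $2/3$.

For $b\in\{0,1\}^\ell$ and $z\in\mathbb C^\ell$, define
$$\Psi_{\mathbf x}(b;z)=\sum_{0=s_0<s_1<\dots<s_\ell\le n}\ \prod_{j=1}^\ell \mathbf 1[x_{s_j}=b_j]\,z_j^{\,s_j-s_{j-1}-1}.$$

**Lemma 1** ([Cha21]). *If $z_j=p+qw_j$ for all $j$, then*
$$q^\ell\,\Psi_{\mathbf x}(b;z)=\sum_{0=i_0<i_1<\dots<i_\ell\le n}\Pr[\tilde x_{i_1}=b_1,\dots,\tilde x_{i_\ell}=b_\ell]\prod_{j=1}^\ell w_j^{\,i_j-i_{j-1}-1}.$$

*Proof.* Sum over the source positions $s_j$ of the $\ell$ selected bits. They all survive with probability $q^\ell$. Each source bit strictly between $s_{j-1}$ and $s_j$ independently contributes a factor $p+qw_j$. ∎

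**Asymptotic conventions.** In the upper bounds we consider one instance for each $n$ in an infinite set, and we freely pass to infinite subsets. All statements are for large $n$. A *fixed* quantity is independent of $n$, and implied constants may depend on any fixed quantity.

**Features.** A *sequence* is a function $X:\mathbb Z\to\{0,1\}$ supported in $[1,n]$. A *window* is a smooth function $\psi:\mathbb R\to\mathbb C$ with a scale $S$, where $n^{\Omega(1)}\le S\le n^2$, such that
$$\operatorname{supp}\psi\subseteq[-S^{3/2},S^{3/2}],\qquad \sup|\psi^{(j)}|=O(S^{-j})\ \text{ for every fixed } j\geq 0.$$
A *feature of order $D$* is specified by a fixed tree on $\{1,\dots,D\}$ and a window $\psi_e$ for each edge. Its value is
$$f(X,t)=\sum_{\substack{t_1,\dots,t_D\in\mathbb Z\\ t_1=t}}\ \prod_{e=(a,b)}\psi_e(t_b-t_a)\prod_{a=1}^D X(t_a).$$
It has *radius at most $R$* if $f(X,t)$ depends only on the restriction of $X$ to $[t-R,t+R]$. The function $f(X,\cdot)$ is supported in $[1,n]$ and has $\ell_1$-norm $O(n^D)$. The feature of order one is $X(t)$, which has radius $0$.

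If $f$ has order $D$ and $\psi,\psi'$ are windows, then
$$\overline{f(X,t)}\sum_u\psi(u)f(X,t+u)\quad\text{and}\quad \overline{f(X,t)}\sum_{u,u'}\psi(u)\psi'(u')f(X,t+u)f(X,t+u')\tag{1}$$
are features of orders $2D$ and $3D$.

For two sequences $X,Y$, define
$$\sigma_j(f;X,Y)=\max_{0\le i\le j}\Big|\sum_t (t/n)^i\big(f(X,t)-f(Y,t)\big)\Big|.$$
For fixed $j$, replacing $t/n$ by $(t-c)/n$ with $c\in[1,n]$ changes this quantity by at most a constant factor.

The following lemma is proved in Appendix A.

**Lemma 2.** *Let $v$ be a word of fixed length $L$. Let $X$ and $Y$ indicate the starting positions of the occurrences of $v$ in $\mathbf x$ and $\mathbf y$. Suppose that a feature $f$ of order at most $D$ satisfies $\sigma_j(f;X,Y)\ge n^{-A}$, for fixed $j$ and $A\geq0$. Then*
$$\delta_{DL}(\mathbf x,\mathbf y)\ge n^{-C_p(A+D)},$$
*where $C_p$ depends only on $p$.*

**Splitting the differences.** Let $\Delta=\{t:X(t)\ne Y(t)\}$. For $\Pi\subseteq\Delta$, let $Y^\Pi$ agree with $Y$ on $\Pi$ and with $X$ elsewhere. Given a feature $f$ of radius at most $R$, put
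$$h_\Pi(t)=f(X,t)-f(Y^\Pi,t).$$
This function is supported within distance $R$ of $\Pi$. If $\Pi$ is a union of sets $\Pi_i$ at mutual distances greater than $2R$, then each interval $[t-R,t+R]$ meets at most one of them. Hence
$$h_\Pi=\sum_i h_{\Pi_i}.\tag{2}$$

## 3 Low-degree moments from a few separated pieces

This section proves the key step. Note that $N$ does not appear in the conclusion.

**Lemma 3.** *Fix $\beta\in[0,1]$, reals $\gamma,\varepsilon,A>0$, and integers $r\ge1$ and $N\ge0$. Suppose that $\Delta$ is partitioned into $s\le r$ pieces $\Pi_1,\dots,\Pi_s$, of diameter at most $n^{\beta+o(1)}$ and at mutual distances at least $n^{\beta+\gamma}$. Let $c_i\in\Pi_i$. Suppose that a feature $f$ of order $D$ and radius at most $n^\beta$ satisfies*
$$\Big|\sum_t\Big(\frac{t-c_1}{n^\beta}\Big)^N h_{\Pi_1}(t)\Big|\ge n^{-A}.$$
*Then, along a subsequence, there is a feature $f^*$ of order at most $3D$ and radius at most $n^{\beta+\varepsilon}$ with*
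$$\sigma_{3r}(f^*;X,Y)\ge n^{-(13r+5A+5D+6)}.$$

*Proof.* Fix $0<\eta<\min(1,\gamma/2,\varepsilon/2)$ with $\eta N\le1$. Set
$$S=n^{\beta+\eta},\qquad \hat t=(t-c_1)/S,\qquad \Lambda=n^{2r+A+D+1},$$
and define
$$F(\xi)=\sum_tf(X,t)e^{\mathrm i\xi\hat t},\qquad G(\xi)=\sum_tf(Y,t)e^{\mathrm i\xi\hat t}.$$

*Step 1: Choosing a frequency band.* By (2),
$$F(\xi)-G(\xi)=\sum_{i=1}^s e^{\mathrm i\tau_i\xi}\,\tilde v_i(\xi),\qquad \tau_i=\frac{c_i-c_1}{S},\qquad \tilde v_i(\xi)=\sum_t h_{\Pi_i}(t)e^{\mathrm i\xi(t-c_i)/S}.$$
Here $\tau_1=0$ and $|\tau_i|\le n$, and $|\tau_i-\tau_j|\to\infty$ for $i\ne j$.

Let $v_i$ be the Taylor polynomial of $\tilde v_i$ at $0$ of degree $d\ge N$, where $d$ is a large fixed integer chosen below. On the support of $h_{\Pi_i}$ we have $|t-c_i|/S\le n^{-\eta/2}$. Therefore, on every fixed bounded set and for every fixed $j$,
$$(\tilde v_i-v_i)^{(j)}=O\big(n^{D-\eta d/2}\big).\tag{3}$$
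The coefficient of $\xi^N$ in $v_1$ has modulus at least $n^{-A-1}/N!$.

Discard the indices with $v_i\equiv0$. The remaining polynomials have at most $rd$ zeros in total. The disks $B(5\rho/2;2\rho)$ for $\rho=1,10,\dots,10^{rd}$ are disjoint, so one of them contains no zero. Pass to a subsequence on which this $\rho$ is fixed. By an *inner disk* we mean a concentric disk of fixed radius less than $2\rho$.

For $\xi$ in an inner disk and any zero $z$, we have $|\xi-z|=\Omega(1+|z|)$. Moreover, every coefficient of a polynomial $a\prod_z(\xi-z)$ has modulus at most $|a|\prod_z(1+|z|)$. It follows that on inner disks
$$v_i'/v_i=O(1),\qquad |v_1|=\Omega(n^{-A-1}).\tag{4}$$

*Step 2: Annihilating all pieces but one.* Call a function $u$ *$\tau$-regular* if, on every inner disk, it is holomorphic and zero-free with $u'/u=\mathrm i\tau+O(1)$. By (4), the function $u_i=e^{\mathrm i\tau_i\xi}v_i$ is $\tau_i$-regular.

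Suppose that $u$ is $\tau$-regular, $u_*$ is $\tau_*$-regular, and $|\tau-\tau_*|\to\infty$. The operator $\partial-u_*'/u_*$ annihilates $u_*$. It maps $u$ to $\lambda u$, where
$$\lambda=u'/u-u_*'/u_*=\mathrm i(\tau-\tau_*)+O(1).$$
Cauchy's estimate gives $\lambda'=O(1)$ on inner disks. Hence $\lambda u$ is again $\tau$-regular, and $|\lambda u|\ge|u|$.

Apply this successively to the current images of the $u_i$ with $i\ge2$. We obtain a differential operator $P$ of order less than $r$ such that $Pu_i=0$ for $i\ge2$ and $|Pu_1|\ge|v_1|$. Its coefficients are holomorphic and $O(n^{r-1})$ on inner disks. Put
$$\mathcal L=\frac1{Pu_1}\,P=\sum_{j<r}b_j(\xi)\,\partial^j,\qquad U=\mathcal LF,\qquad V=\mathcal LG.$$

The real interval $I=[\rho,4\rho]$ lies in the interior of an inner disk. On $I$, each $b_j$ and each of its derivatives of fixed order is $O(n^{r+A})$. Also $F^{(j)},G^{(j)}=O(n^{D+j})$ on $I$. Consequently $|U|,|V|,|U'|,|V'|\le\Lambda$ on $I$.

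We have $\mathcal L\sum_iu_i=1$. Since $\Lambda$ does not depend on $d$, by (3) we can choose $d$ so large that, on $I$,
$$U=V+1+O(\Lambda^{-4}),\qquad U'=V'+O(\Lambda^{-4}).\tag{5}$$

*Step 3: Detecting the constant.* Fix a smooth $\varphi\ge0$ supported in $[\rho,2\rho]$, with $\int\varphi=1$. For $a\in[0,2\rho]$, define
$$Q_a(U)=\int\varphi(\xi-a)\,U'(\xi)\overline{U(\xi)}\,d\xi,\qquad T(U)=\iint\varphi(\xi)\varphi(\zeta)\,U(\xi)U(\zeta)\overline{U(\xi+\zeta)}\,d\xi\, d\zeta .$$
These functionals involve only values on $I$. We claim that one of them differs by at least $\Lambda^{-2}$ between $U$ and $V$.

By (5), replacing $U$ by $V+1$ changes each functional by $O(\Lambda^{-2})$. Let
$$\kappa(a)=\int\varphi(\zeta)V(a+\zeta)\,d\zeta,\qquad \kappa_0=\kappa(0).$$
Then $Q_a(V+1)-Q_a(V)=\kappa'(a)$. So if no $Q_a$ has the claimed property, then $\kappa(a)=\kappa_0+O(\Lambda^{-2})$ throughout $[0,2\rho]$. Expanding the cubic product now gives
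$$\begin{aligned}T(V+1)-T(V)&=\kappa_0^2+2\int\varphi V\overline\kappa+2\kappa_0+\int\varphi\,\overline\kappa+1\\&=\kappa_0^2+2|\kappa_0|^2+2\kappa_0+\overline{\kappa_0}+1+O(\Lambda^{-1}).\end{aligned}$$
The real part of the main term is
$$3(\operatorname{Re}\kappa_0)^2+3\operatorname{Re}\kappa_0+1+(\operatorname{Im}\kappa_0)^2\ \ge\ \tfrac14 .$$
Thus $|T(U)-T(V)|\ge1/5$, which proves the claim.

*Step 4: Extracting a feature.* We first treat the case where $T$ has the claimed property. Substitute
$$U(\xi)=\sum_{j<r}b_j(\xi)\sum_t(\mathrm i\hat t)^jf(X,t)e^{\mathrm i\xi\hat t}.$$
Call the three positions $t+u$, $t+u'$ and $t$, with $t$ in the conjugated factor. Expand the powers of $\hat t+u/S$ and $\hat t+u'/S$. Remove the resulting powers of $u/S$ and $u'/S$ by integrating by parts in $\xi$ and $\zeta$. This writes $T(U)$ as a sum of $O(1)$ terms
$$\sum_{t,u,u'}\hat t^{\,j}\,K(u/S,u'/S)\,\overline{f(X,t)}\,f(X,t+u)\,f(X,t+u'),\qquad j\le3r,\tag{6}$$
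where
$$K(y,y')=\iint\phi(\xi,\zeta)e^{\mathrm i(\xi y+\zeta y')}\,d\xi\,d\zeta.$$
Each $\phi$ is smooth and supported in $I^2$, and its derivatives of every fixed order are $O(\Lambda^3)$. The same expression with $Y$ in place of $X$ equals $T(V)$.

Fix a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $R=Sn^{\eta/2}$. For every fixed $M$ we have
$$K(y,y')=O\big(\Lambda^3(1+|y|+|y'|)^{-M}\big).$$
So inserting $\chi(u/R)\chi(u'/R)$ into (6) changes it by $o(\Lambda^{-2})$.

Since $R\le S^{3/2}$, the functions $\psi_\xi(u)=e^{\mathrm i\xi u/S}\chi(u/R)$ with $\xi\in I$ are windows of scale $S$. Let $f^*$ be the cubic feature in (1), with windows $\psi_\xi$ and $\psi_\zeta$. By averaging over the terms (6) and over $(\xi,\zeta)$, we can choose $j\le3r$ and $\xi,\zeta\in I$ so that
$$\Big|\sum_t\hat t^{\,j}\big(f^*(X,t)-f^*(Y,t)\big)\Big|=\Omega(\Lambda^{-5}).$$

If instead some $Q_a$ has the claimed property, the same expansion has one lag $u$ and exponents $j\le2r$. It gives the same bound for the quadratic feature in (1).

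In both cases $f^*$ has radius at most $n^\beta+R\le n^{\beta+\varepsilon}$. Finally, $\hat t=(n/S)\cdot(t-c_1)/n$. Hence $\sigma_{3r}(f^*;X,Y)=\Omega(\Lambda^{-5}n^{-3r})$, which implies the lemma. ∎

## 4 Distinguishing strings at small distance

The parameter of our induction accommodates both substitutions and shifts. Let $h:\mathbb Z\to\{-1,0,1\}$ have finite support. A *repetition* of $h$ is a point of the support such that the next point of the support carries the same sign.

### 4.1 From few repetitions to a large moment

We begin with a version of the usual sign-change argument.

**Lemma 4.** *Suppose that $\sum_th(t)=0$ and $h(t^*)\ne0$. There is a set $E'$ of repetitions of $h$ such that every polynomial $\pi$ with*
$$\pi(t+1)-\pi(t)=\prod_{e\in E'}(t-e)$$
*satisfies*
$$\Big|\sum_th(t)\pi(t)\Big|\ge\prod_{e\in E'}\frac{1+|t^*-e|}{3}.$$

*Proof.* Let $H(t)=\sum_{s\le t}h(s)$. This function is finitely supported and changes by at most $1$ at each step. Suppose that $a<b$ are consecutive points of its support at which it has opposite signs. Then $a<a+1<b$, the point $a+1$ is a repetition of $h$, and $H(a+1)=0$.

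Let $E'$ consist of these points $a+1$, and put $g(t)=\prod_{e\in E'}(t-e)$. All nonzero values of $Hg$ have the same sign. Summation by parts gives
$$\Big|\sum_th(t)\pi(t)\Big|=\sum_t|H(t)g(t)|.$$
Some $t_0\in\{t^*-1,t^*\}$ has $H(t_0)\ne0$. For every $e\in E'$ we then have $|t_0-e|\ge\max(1,|t^*-e|-1)\ge(1+|t^*-e|)/3$. ∎

**Proposition 1.** *Fix integers $r\ge2$ and $m\ge0$, and reals $\alpha\in[0,1]$ and $\varepsilon>0$. Let $X\ne Y$ be sequences such that $X-Y$ has fewer than $r^{m+1}$ repetitions and $\Delta$ has diameter at most $n^{\alpha+o(1)}$. Then, along a subsequence, there is a feature $f$ of order at most $3^m$ and radius at most $n^{\alpha+\varepsilon}$ with*
$$\sigma_{3r}(f;X,Y)\ge n^{-30^mr}.$$

*Proof.* We use induction on $m$. Let $E$ be the set of repetitions of $X-Y$.

For $m=0$, take $f(X,t)=X(t)$. Either $\sum_t(X(t)-Y(t))\neq0$, or Lemma 4 applies with a polynomial of degree at most $r$. In both cases $\sum_tt^j(X(t)-Y(t))$ is a nonzero integer for some $j\le r$. Hence $\sigma_{3r}(f;X,Y)\ge n^{-r}$.

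Now let $m\ge1$ and $A=30^{m-1}r$. We will twice group a bounded number of points $a_i\in[1,n]$ by distance. After passing to a subsequence, the limits
$$\operatorname{dist}^*(a_i,a_j)=\lim\frac{\log(1+|a_i-a_j|)}{\log n}$$
exist and satisfy the ultrametric inequality. So $\operatorname{dist}^*\le\beta$ is an equivalence relation for $\beta\geq0$, and $\operatorname{dist}^*<\beta$ is one for $\beta>0$.

Let $W$ be the least positive integer such that $r$ intervals of $W$ consecutive integers cover $\Delta$. We may assume that $W=n^{\beta+o(1)}$ for a fixed $\beta\in[0,\alpha]$. Choose a point of $\Delta$ in each interval that meets $\Delta$, and group these points by $\operatorname{dist}^*\le\beta$. This partitions $\Delta$ into at most $r$ *pieces* of diameter at most $n^{\beta+o(1)}$, at mutual distances at least $n^{\beta+\Omega(1)}$. In particular, each piece consists of consecutive points of $\Delta$.

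We claim that there are a piece $\Pi$, a point $c\in\Pi$, a fixed integer $N$, and a feature of order at most $3^{m-1}$ and radius at most $n^\beta$, such that
$$\Big|\sum_t\Big(\frac{t-c}{n^\beta}\Big)^Nh_\Pi(t)\Big|\ge n^{-A-1}.\tag{7}$$
Along a subsequence, one of the following two cases holds.

*Case 1: Some $t^*\in\Delta$ satisfies $1+|t^*-e|\ge n^{\beta-o(1)}$ for all $e\in E$.* This includes the cases $\beta=0$ and $E=\emptyset$.

Let $\Pi$ be the piece containing $t^*$, put $c=t^*$, and use the feature of order one. Then $h_\Pi$ is the restriction of $X-Y$ to $\Pi$, and its repetitions belong to $E\cap\Pi$. If $\sum_t h_\Pi(t)\ne0$, then (7) holds with $N=0$.

Otherwise apply Lemma 4, with $\pi(c)=0$. It gives
$$\Big|\sum_t h_\Pi(t)\pi(t)\Big|\ge n^{\beta|E'|-o(1)}.$$
All points of $E'$ are within $n^{\beta+o(1)}$ of $c$. So, as a polynomial in $(t-c)/n^\beta$, the function $\pi$ has bounded degree and coefficients of modulus at most $n^{\beta(|E'|+1)+o(1)}$. Some moment of the form (7) is therefore at least $n^{-\beta-o(1)}\ge n^{-2}$, which suffices.

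*Case 2: For a fixed $\gamma\in(0,\beta]$, every point of $\Delta$ is within $n^{\beta-\gamma}$ of $E$.*

Group $E$ by $\operatorname{dist}^*<\beta$, and attach each point of $\Delta$ to a nearest point of $E$. After decreasing $\gamma$, this partitions $\Delta$ into boundedly many *clusters* of diameter at most $n^{\beta-\gamma}$, at mutual distances at least $n^{\beta-o(1)}$. Each cluster consists of consecutive points of $\Delta$ and lies in a single piece.

By the minimality of $W$, greedily covering $\Delta$ with intervals of $W-1$ integers takes at least $r+1$ intervals. Their left endpoints are points of $\Delta$ at mutual distances at least $W-1$, so they lie in different clusters. Thus some cluster $\Gamma$ contains fewer than $r^m$ points of $E$.

The repetitions of $X-Y^\Gamma$ belong to $E\cap\Gamma$. Apply the induction hypothesis to $X$ and $Y^\Gamma$. We obtain a feature of order $D\le3^{m-1}$ and radius at most $n^{\beta-\gamma/2}$, with $\sigma_{3r}\ge n^{-A}$ for this pair. Choose $c\in\Gamma$ and write $y=(t-c)/n^\beta$. Since $n^\beta\le n$, some $j\le3r$ satisfies
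$$\Big|\sum_ty^jh_\Gamma(t)\Big|=\Omega(n^{-A}).\tag{8}$$

Let $\Pi$ be the piece containing $\Gamma$. Choose a point in each other cluster of $\Pi$, and let $y_i$ be its $y$-coordinate. Both $|y_i|$ and $1/|y_i|$ are at most $n^{o(1)}$. For a fixed integer $d$, put
$$g(y)=\prod_i(1-y/y_i),\qquad \pi(y)=y^j\Big(1-\big(1-g(y)^d\big)^d\Big).$$
On the support of $h_\Gamma$ we have $g=1+O(n^{-\gamma/3})$, and hence $\pi=y^j+O(n^{-\gamma d/3})$. On the support of $h_{\Gamma'}$, for any other cluster $\Gamma'\subseteq\Pi$, we have $g=O(n^{-\gamma/3})$, and hence $|\pi|\le n^{-\gamma d/3+o(1)}$.

Choose $d$ with $\gamma d/3>A+D+1$. Then (2) and (8) give
$$\Big|\sum_t\pi(y)h_\Pi(t)\Big|=\Omega(n^{-A}).$$
The polynomial $\pi$ has fixed degree and coefficients of modulus at most $n^{o(1)}$. This proves (7).

In either case, apply Lemma 3 to (7). It gives a feature of order at most $3^m$ and radius at most $n^{\beta+\varepsilon}\le n^{\alpha+\varepsilon}$. The exponent in the resulting bound on $\sigma_{3r}$ is at most
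$$13r+5(A+1)+5\cdot3^{m-1}+6\ \le\ 30^mr.\qquad ∎$$

### 4.2 Hamming distance

*Proof of Theorem 2.* Consider any infinite sequence of pairs of distinct strings at Hamming distance at most $k$. Take $X=\mathbf x$ and $Y=\mathbf y$, which indicate the occurrences of the word $v=1$. Their difference has fewer than $k$ repetitions.

Apply Proposition 1 with $\alpha=\varepsilon=1$ and $r=\max(2,\lceil k^{1/(m+1)}\rceil)\le2k^{1/(m+1)}$. Then apply Lemma 2 with $L=1$. Along a subsequence,
$$\delta_{3^m}(\mathbf x,\mathbf y)\ge n^{-C_p(30^mr+3^m)}.$$
Applying this to a sequence of pairs that attains the limit superior proves the theorem. ∎

### 4.3 Edit distance

The next lemma is a variant of the reduction in [SB21].

**Lemma 5.** *Let $\mathbf x\neq\mathbf y$ be $n$-bit strings within edit distance $k$ that agree in their first $2k$ positions. There is a word $v$ of length $2k+1$ whose occurrence indicators $X,Y$ are distinct, and such that $X-Y$ has fewer than $12k^2$ repetitions.*

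*Proof.* Let $w$ be the $2k$ letters preceding the first difference. Suppose that $w0$ has a period $a\le k$ and $w1$ has a period $b\le k$. Then
$$0=w_{2k+1-a}=w_{2k+1-a-b}=w_{2k+1-b}=1,$$
a contradiction. So some $v\in\{w0,w1\}$ has no period at most $k$. Distinct occurrences of $v$ in a string are therefore more than $k$ apart. Also $X\ne Y$, because exactly one of the two strings has an occurrence ending at the first difference.

Apart from at most $k$ positions, $[1,n]$ splits into at most $k+1$ intervals $I_j$ on which $x_t=y_{t+d_j}$, with $|d_j|\le k$. Let $I_j'$ be the set of $t$ with $[t-k,t+3k]\subseteq I_j$. On $I_j'$ we have
$$X(t)-Y(t)=X(t)-X(t-d_j).$$
The nonzero values of this function alternate in sign, since the ones of $X$ are more than $k$ apart. Each $I_j'$ thus contains at most one repetition, namely its last nonzero point. At most $4k(k+1)+k$ positions lie outside all the $I_j'$. In total there are at most $4k^2+6k+1<12k^2$ repetitions. ∎

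*Proof of Theorem 1.* Prepend $0^{2k}$ to both strings. This does not increase their edit distance. Traces of the new strings can be simulated from traces of the old ones, so we may assume that Lemma 5 applies. Put
$$m+1=\Big\lceil\sqrt{\log(12k^2)}\Big\rceil,\qquad r=2^{m+1},\qquad e=C_p(30^mr+3^m).$$
Then $r^{m+1}\ge12k^2$ and $e=2^{O(\sqrt{\log k})}$.

Suppose that for infinitely many $n$ some pair has $\delta_{3^m(2k+1)}<n^{-e}$. Lemma 5, Proposition 1 and Lemma 2 give the opposite inequality along a subsequence, a contradiction.

Hence, for all large $n$, every pair has an event whose probabilities under the two trace distributions differ by at least $n^{-e}$. Its empirical frequency in $O(n^{2e})$ traces distinguishes the pair. The finitely many remaining lengths affect only the implied constant, because distinct strings have distinct trace distributions. ∎

*Proof of Corollary 1.* There are $n^{O(k)}$ candidates, and any two are within edit distance $2k$. Run the test of Theorem 1 for every pair on a common sample, taking the majority of $O(k\log n)$ repetitions. With high probability the true string wins all its tests, and it is then the only candidate to do so. ∎

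## 5 Hard strings for multi-bit statistics

In this section we prove Theorem 3. Put $d=\lfloor k^{1/(2J)}/2\rfloor$. We may assume that $d\ge2D$, since otherwise the claimed bound is negative.

**The construction.** For a large fixed $\lambda$, there are $\Theta(\lambda^{d^2})$ subsets of $\{0,\dots,\lambda-1\}$ of size $d^2$. Their vectors of power sums of degrees $1,\dots,d-1$ take only $O(\lambda^{d(d-1)/2})$ values. So two distinct such subsets $P,P'$ solve the PTE system, which means that
$$(1-z)^d\ \text{ divides }\ \sum_{i<\lambda}\epsilon_iz^i,\qquad \epsilon_i=\mathbf 1_{P'}(i)-\mathbf 1_{P}(i).\tag{9}$$

Start with $A_0=0^{n_0}$ and $B_0=0^{n_0-1}1$. Given words $A_l,B_l$ of length $n_l$, set $N=n_l^2$ and
$$A_{l+1}=A_l^N\,C_0C_1\cdots C_{\lambda-1}\,A_l^N,$$
where $C_i=B_l$ for $i\in P$ and $C_i=A_l$ otherwise. Define $B_{l+1}$ in the same way using $P'$.

Choose the largest $n_0$ with $n_J\le n$. Since $n_{l+1}=\Theta(n_l^3)$, we have $n_0=\Theta(n^{3^{-J}})$. Append zeros to $A_J$ and $B_J$ to obtain $\mathbf x,\mathbf y\in\{0,1\}^n$. These strings are distinct, and their Hamming distance is at most $(2d^2)^J\le k$.

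*Proof of Theorem 3.* Fix $\ell\le D$ and $b\in\{0,1\}^\ell$. Let $z_1,\dots,z_\ell\in B(p;q)$ and $z_{\ell+1}=1$. All estimates below are uniform in $z$.

For a letter $a$, let $M(a)$ be the $(\ell+1)\times(\ell+1)$ matrix with diagonal $z_1,\dots,z_{\ell+1}$, with entry $\mathbf 1[b_j=a]/n$ in position $(j,j+1)$, and with zeros elsewhere. Extend $M$ multiplicatively to words. For words of length at most $n$, all entries of $M$ have modulus at most $1$. Moreover,
$$M(\mathbf x)_{1,\ell+1}=n^{-\ell}\,\Psi_{\mathbf x}(b;z).\tag{10}$$

Let $\mathcal I_l$ be the set of upper triangular matrices whose $(i,j)$ entries vanish for $j-i<2^l$. It is an ideal in the upper triangular matrices, and $\mathcal I_l\mathcal I_l\subseteq\mathcal I_{l+1}$. Put $\varepsilon=n^Dn_0^{D/2-d/4}$. We prove by induction on $l\le J$ that
$$M(B_l)-M(A_l)\in\mathcal I_l+O(\varepsilon).\tag{11}$$
For $l=0$ this holds because the two matrices have the same diagonal.

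For the inductive step, write $U=M(A_l)$ and $Z=M(B_l)-U$. Expand $M(B_{l+1})-M(A_{l+1})$ in $Z$. The terms without $Z$ cancel. The boundedly many terms with at least two factors $Z$ lie in $\mathcal I_{l+1}+O(\varepsilon)$. The linear terms sum to
$$\sum_{i<\lambda}\epsilon_i\,U^{N+i}ZU^{N+\lambda-1-i}.\tag{12}$$

Let $\mathsf L$ and $\mathsf R$ be the commuting operators of left and right multiplication by $U$. By (9), the operator $\sum_i\epsilon_i\mathsf L^i\mathsf R^{\lambda-1-i}$ is a fixed polynomial multiple of
$$(\mathsf R-\mathsf L)^d=\big((1-\mathsf L)-(1-\mathsf R)\big)^d.$$
So (12) is a sum of boundedly many products of bounded matrices, each containing a factor $U^N(1-U)^a$ with $d/2\le a\le d$. It remains to show that this factor is $O(\varepsilon)$.

For $z=p+qw$ with $|w|\le1$, we have $|z|^2\le1-pq|1-w|^2$. Hence $|1-z|^2\le(2q/p)(1-|z|)$. Put $\Sigma=\sum_{i<n_l}|z|^i\le n_l$. Then
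$$|1-z^{n_l}|^2\le|1-z|^2\Sigma^2\le\frac{2q}{p}\,n_l\,\big(1-|z|^{n_l}\big).$$
Thus the diagonal entries of $U$ lie in the convex set
$$\mathcal K=\big\{\mu:\ |1-\mu|^2\le(2q/p)\,n_l\,(1-|\mu|)\big\}.$$

Let $F(\mu)=\mu^N(1-\mu)^a$. On $\mathcal K$, every derivative of $F$ of order at most $D$ is
$$O\big(N^D|\mu|^{N-D}|1-\mu|^{a-D}\big)=O\big(N^D(n_l/N)^{(a-D)/2}\big)=O(\varepsilon).$$
For an upper triangular matrix, the standard divided-difference formula [Hig08] reads
$$F(U)_{ij}=\sum_{i=i_0<\dots<i_s=j}U_{i_0i_1}\cdots U_{i_{s-1}i_s}\,F[U_{i_0i_0},\dots,U_{i_si_s}].$$
By the Hermite–Genocchi formula, a divided difference of order $s$ is bounded by the maximum of $|F^{(s)}|$ on the convex hull of its nodes. Therefore $F(U)=O(\varepsilon)$, which proves (11).

Since $2^J>D$, we have $\mathcal I_J=0$. Appending zeros multiplies both matrices by the same bounded matrix, so (10) gives
$$|\Psi_{\mathbf x}(b;z)-\Psi_{\mathbf y}(b;z)|=O(n^D\varepsilon).$$
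Each coefficient of a polynomial is bounded by its maximum on the torus $|w_1|=\dots=|w_\ell|=1$. Lemma 1 now yields
$$\delta_D(\mathbf x,\mathbf y)=O(n^D\varepsilon)=O\big(n^{3D-d/(4\cdot3^J)}\big).\qquad ∎$$

## 6 Conclusions and Open Problems

The exponent needed to distinguish strings at edit distance $k$ is subpolynomial in $k$. At Hamming distance $k$, statistics of $D$ bits achieve exponent $k^{\Theta(1/\log 2D)}$.

The main remaining question is whether the exponent $2^{O(\sqrt{\log k})}$ is optimal for arbitrary algorithms. Theorem 3 shows that an improvement of its order would have to use statistics of $2^{\Omega(\sqrt{\log k})}$ bits or more. It would also be interesting to obtain Theorem 1 uniformly for growing $k$, and to find a reconstruction algorithm whose running time matches the sample bound in Corollary 1.

## A From features to statistics of the trace

We prove Lemma 2. We may assume that $f$ has order exactly $D$. The plan is to write a moment of $f$ as a superposition of values of $\Psi$, and then apply Lemma 1.

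**Splitting into blocks.** Let $i\le j$ attain the maximum in $\sigma_j$. With $\chi$ as in Section 3, the function $(t/n)^i\chi(t/2n)$ is a window of scale $n$ that equals $(t/n)^i$ on $[1,n]$. Add a vertex $0$ to the tree of $f$, with $t_0=0$, and join it to vertex $1$ by this window. The moment becomes
$$\Phi(\mathbf x)=\sum_{t_1,\dots,t_D}\ \prod_{e=(a,b)}\psi_e(t_b-t_a)\prod_{a=1}^DX(t_a),$$
where the tree now has $D$ edges. By assumption, $|\Phi(\mathbf x)-\Phi(\mathbf y)|\ge n^{-A}$.

For each tuple, merge overlapping intervals among the $[t_a,t_a+L)$ into *blocks*. The *type* of the tuple records, for each $a$, which block from the left contains $t_a$, and at what offset. There are $O(1)$ types. So some type contributes $\Omega(n^{-A})$ to the difference, and we fix it.

Suppose this type has $s\le D$ blocks. The condition $\prod_aX(t_a)=1$ says that the blocks carry prescribed words. Let $b$ be their concatenation, of length $\ell\le DL$. A tuple of this type is determined by the gaps $g_1,\dots,g_s\ge0$ preceding the blocks.

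For each edge $e$, the argument of $\psi_e$ has the form $c_e\pm\sum_{i\in I_e}g_i$, where $c_e$ is fixed and $I_e\subseteq\{1,\dots,s\}$. Edges with $I_e=\emptyset$ contribute bounded constant factors. Since the tree is connected and contains vertex $0$, every index $i$ belongs to some $I_e$.

**Expanding the windows.** Let $\psi_e$ have scale $S=S_e$, and put $\lambda_e=S^{-3/2}$. The function $u\mapsto\psi_e(c_e\pm u)e^{\lambda_eu}$ is supported on an interval of length $O(S^{3/2})$, and its $j$-th derivative is $O(S^{-j})$. Its Fourier transform is therefore $O\big(S^{3/2}(1+S|\omega|)^{-M}\big)$ for every fixed $M$.

Since $n^{\Omega(1)}\le S\le n^2$, Fourier inversion gives, for $u\ge0$ and every fixed $M$,
$$\psi_e(c_e\pm u)=\int_{|\omega|\le S^{-7/8}}a_e(\omega)e^{(-\lambda_e+\mathrm i\omega)u}\,d\omega+O(n^{-M}),\qquad \int|a_e|=O(n).$$

Multiply these expansions over the edges and sum over the at most $n^D$ tuples. For large $M$ the errors are negligible. By averaging, there are frequencies $|\omega_e|\le S_e^{-7/8}$ for which the numbers
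$$z_i=\exp\sum_{e:\,i\in I_e}(-\lambda_e+\mathrm i\omega_e)$$
satisfy
$$|\Theta(0)|=\Omega(n^{-A-D}).\tag{13}$$
Here $\Theta(\zeta)$ denotes $\Psi_{\mathbf x}(b;\cdot)-\Psi_{\mathbf y}(b;\cdot)$, evaluated with variable $z_i$ for the gap preceding block $i$, and with variable $\zeta$ for every gap inside a block. Setting $\zeta=0$ forces each block to be contiguous.

Each $z_i$ has the form $e^{-\lambda+\mathrm i\omega}$ with $0<\lambda=o(1)$ and $\omega^2=o(\lambda)$. Hence
$$|z_i-p|^2=(|z_i|-p)^2+2p|z_i|(1-\cos\omega)\le(q-\lambda/2)^2+\omega^2\le q^2.$$
Thus $z_i\in B(p;q)$.

**Continuation to zero.** Write $\delta=\delta_{DL}(\mathbf x,\mathbf y)$. On $B(0;1-q/4)$, summing geometric series over the internal gaps gives $|\Theta|=O(n^D)$.

On the smaller disk $B(p;q/2)$, Lemma 1 applies with $|w|\le1$ for the $s$ external gaps and $|w|\le1/2$ for the internal gaps. It gives $|\Theta|=O(n^D\delta)$ there.

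The smaller disk lies in the interior of the larger one. By the two-constants theorem [Ran95], there is $\theta\in(0,1]$, depending only on these two disks and hence only on $p$, such that
$$|\Theta(0)|=O(n^D\delta^\theta).$$
Together with (13), this gives $\delta\ge n^{-(A+2D+1)/\theta}$. The lemma follows with $C_p=3/\theta$. ∎
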